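\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Sc}{\check{\mathbf{S}}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hf}{\tfrac12}
\numberwithin{equation}{section}

\title{Bethe Ansatz for $O(2N)$ sigma models with integrable boundaries at arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double row transfer matrix of the $O(2N)$ sigma model is studied for two Dirichlet--Neumann boundaries in arbitrary relative position, the numbers of Neumann directions being both even or both odd. Its eigenvalues are expressed through nested Bethe roots and a closed polynomial system, which replaces the nesting steps that the boundaries no longer allow. It is proved that every eigenvalue has the nested form and that every regular solution gives an eigenvalue. For $O(N)\times O(N)$ boundaries the solutions and the eigenvalues agree including multiplicities.
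\end{abstract}

\section{Introduction}

The large volume spectrum of an integrable field theory on an interval is governed by its scattering and reflection matrices \cite{GZ}. When these are not diagonal, the boundary Bethe Yang equations require the eigenvalues of the double row transfer matrix (DTM) \cite{Skl}.

In the $O(2N)$ sigma model one may impose Neumann conditions along any $K$ dimensional subspace of $\mathbb R^{2N}$ and Dirichlet conditions on its complement \cite{Mor,ABGKP}. Two such boundaries are described by the dimensions $K_\pm$ and by
\[ k=\min(K_+,K_-,2N-K_+,2N-K_-) \]
principal angles between the two subspaces. For generic angles the reflection matrices do not commute, and the rank of the unbroken symmetry is only $N-k$.

Gombor and Palla \cite{GP}, extending the method of \cite{dVK}, obtained the Bethe Ansatz equations for even $K_\pm$ when one subspace contains the other. Gerrard and Regelskis \cite{GR} treated more general representations with one trivial boundary. Gombor \cite{Gom} adapted the $O(2N)\to O(2N-2)$ nesting of \cite{MR} and included diagonal boundaries with odd $K$, without deriving the cancellation of the unwanted terms. Each nesting step uses up a conserved $U(1)$ charge, so at generic angles these methods stop $k$ steps too early. The non-diagonal problem, which is raised in \cite{GP}, has been treated by the off-diagonal Bethe Ansatz for $su(n)$ \cite{CYSW} and for orthogonal algebras of low rank \cite{Li}. We know of no published solution for general $N$.

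In this paper we allow all $N$, all angles, and all $K_\pm$ of equal parity. There are two ingredients.

First we prove the nesting step of \cite{Gom} in both directions. It misses no eigenvalue, and every regular solution gives an eigenvalue, with no assumption that a Bethe vector is non-zero. We regard Bethe roots as additional sites, an idea familiar from the Gaudin model \cite{FFR}, and apply Liouville's theorem. (For closed chains the existence of Baxter polynomials was proved by other means in \cite{FH}.)

Second, we solve the remaining chain, which carries all the angles. We use fusion \cite{MN} and interpolation at the inhomogeneities, as in \cite{CYSW,Li}, and prove the converse by counting solutions, in the spirit of \cite{MaNi}. The outcome is an explicit system of $3n$ equations for $n$ sites, whatever the rank.

Sect.~2 defines the problem. Sect.~3 contains the nesting step and sect.~4 the solution of the last level. In sect.~5 we combine them into the main theorem and write down the Bethe Yang equations. Sect.~6 lists what remains open. The operator identities needed in sect.~4 are derived in three appendices.

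\section{$O(2N)$ sigma model with two rotated boundaries}

Let $V=\mathbb C^{2N}$, $\kappa=N-1$ and $\hat u=\kappa-u$. We write the rapidity of \cite{GP} as $\vartheta=iu$. The matrix parts of the bulk \cite{ZZ} and boundary \cite{Mor} amplitudes are
\begin{equation}
\Sm(u)=1-\frac{P}{u}+\frac{P^t}{u-\kappa},\qquad
\Rm(u)=d+uG,\qquad d=-\tfrac14\tr G=\tfrac12(N-K).
\end{equation}
Here $P$ is the permutation and $P^t$ its partial transpose. The real symmetric matrix $G$ equals $+1$ on the Neumann and $-1$ on the Dirichlet subspace. The two ends carry arbitrary matrices $G_\pm$ of this kind, and we put $g=G_-G_+$.

\subsection{The model in finite volume}

For $n$ particles with rapidities $\vartheta_j=i\theta_j$ the reduced DTM is
\begin{equation}
\D(u)=\tr_0\bigl[\Rm^+(\hat u)\,\Mm(u)\bigr],\qquad \Mm(u)=T(u)\,\Rm^-(u)\,\hat T(u),
\end{equation}
where $T=\Sm_{0n}(u-\theta_n)\cdots\Sm_{01}(u-\theta_1)$ and $\hat T=\Sm_{01}(u+\theta_1)\cdots\Sm_{0n}(u+\theta_n)$. The operators $\D(u)$ commute \cite{Skl}. By an eigenvalue $\lambda(u)$ we mean a joint eigenvalue of this family. We put
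\[ \varphi(u)=\prod_{j=1}^n(u^2-\theta_j^2), \]
and call $\varphi$ \emph{regular} if none of the numbers $2\theta_j$ and $\theta_i\pm\theta_j$ ($i\ne j$) is an integer. This holds for physical rapidities $0<\vartheta_1<\dots<\vartheta_n$.

We often use that the eigenvalues, counted with multiplicity, depend continuously on the parameters. This includes $\theta_j\to\infty$, where the $j$-th site decouples. For regular $\varphi$, permutations and sign changes of the $\theta_j$ are similarity transformations. Hence the spectrum always depends on $\varphi$ only.

Let $\Sc(u)=u\Sm(u)/(u-1)$, so that $\Sc(u)\Sc(-u)=1$. The operator carrying the $n$-th particle around the interval is
\begin{gather}
\Hm_n=\mathbf X_-\Rm_n^-(\theta_n)\,\mathbf X_+\Rm_n^+(\theta_n),\label{eq:H}\\
\mathbf X_-=\Sc_{n,n-1}(\theta_n-\theta_{n-1})\cdots\Sc_{n1}(\theta_n-\theta_1),\quad
\mathbf X_+=\Sc_{n1}(\theta_n+\theta_1)\cdots\Sc_{n,n-1}(\theta_n+\theta_{n-1}).\nonumber
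\end{gather}
The other $\Hm_j$ follow by permuting the sites. From $\tr_0[\Rm_0(\hat\theta)P_{0n}\Sm_{0n}(2\theta)]=(1-\frac1{2\theta})A(\theta)\Rm_n(\theta)$ one finds
\begin{equation}
\lim_{u\to\theta_j}\frac{\varphi(u)}{\varphi(u-1)}\D(u)=A(\theta_j)\Hm_j,\qquad
A(u)=\frac{\hat u\,(2u-\kappa+1)}{(u-\hf)(2u-\kappa)}.\label{eq:res}
\end{equation}
Thus the $\Hm_j$ commute. Their eigenvalues $H_j$ enter the Bethe Yang equations.

\subsection{Relative position of the boundaries}\label{sec:pos}

Let $V_{\epsilon_+\epsilon_-}$ be the subspace on which $G_\pm=\epsilon_\pm$. By linear algebra
\[ \dim V_{++}-\dim V_{--}=K_++K_--2N,\qquad \dim V_{+-}-\dim V_{-+}=K_+-K_-. \]
Removing a plane from $V_{\epsilon_+\epsilon_-}$ leaves an $O(2N-2)$ problem with $d'_\pm=d_\pm+\epsilon_\pm/2$. If $K_+-K_-$ is even we can remove $N-k$ planes and arrive at $d_+=d_-=0$.

For $k=0$ one reflection matrix is scalar, and this case is contained in \cite{GP}. We assume $k\geq1$ and stop at rank $\max(k,2)$. The resulting chain, which we call the \emph{core}, has $|d_+|=|d_-|\in\{0,\hf\}$.

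\section{Nesting}

In this section $N\ge3$. We fix a plane in $V_{\epsilon_+\epsilon_-}$, spanned by null vectors $e,\bar e$ with $e\cdot\bar e=1$. Its orthogonal complement is $V'$, and primes refer to the $O(2N-2)$ chain built on $V'$. The charge $J$ defined by $Je=e$, $J\bar e=-\bar e$, $JV'=0$ commutes with $\D$. The \emph{depth} of a state is the maximal charge of the chain minus the charge of the state.

\subsection{The DTM on a vacuum space}

Call a subspace a \emph{vacuum space} if the charge raising entries of $T$ and $\hat T$ annihilate it, the diagonal blocks preserve it, and $T_{ee}$, $\hat T_{ee}$ act on it as scalars. Let $\alpha(u)$ be the product of these scalars, and let $T',\hat T',\Mm'$ be the $V'$ blocks. For a matrix $Y$ in the auxiliary space put $\widetilde Y=Y+Y^t/(2\hat u-\kappa)-\tr Y/2\hat u$. On a vacuum space
\[
\Mm_{ee}=\alpha(u)\Rm^-_{ee},\qquad
\Mm'+\frac{\Mm_{ee}}{2u-1}=\frac{u}{u-\hf}\,T'\Rm'^-(u-\hf)\hat T',\qquad
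\widetilde\Mm_{\bar e\bar e}=\alpha(\hat u)\widetilde\Rm^-_{\bar e\bar e}.
\]
The first relation is immediate. The second uses $(2u-1)T_{ie}\hat T_{ej}=(T'\hat T')_{ij}-\alpha\delta_{ij}$ for $i,j$ in $V'$, which is a component of $T_1\Sm(2u)\hat T_2=\hat T_2\Sm(2u)T_1$. The third follows from the first, because the RTT relation and crossing give $\widetilde\Mm(u)^t=T(\hat u)\widetilde\Rm^-(u)^t\hat T(\hat u)$. Solving for the diagonal blocks of $\Mm$ we recover the formula of \cite{Gom},
\begin{gather}
\D(u)=(AC\alpha)(u)+(AC\alpha)(\hat u)+B(u)\tr\bigl[\Rm'^+(\hat u-\hf)\,T'\,\Rm'^-(u-\hf)\,\hat T'\bigr],\label{eq:vac}\\
B(u)=\frac{u\hat u}{(u-\hf)(\hat u-\hf)},\qquad C(u)=(d_++\epsilon_+u)(d_-+\epsilon_-u).\nonumber
\end{gather}

A tensor product of vacuum spaces is a vacuum space, and the diagonal blocks multiply. For one particle $\mathbb Ce$ is a vacuum space, with $T_{ee}=1-1/(u-\theta)$ and $T'=1$.

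For two particles with $\theta_{1,2}=v\mp\hf$, the Yang-Baxter equation shows that the image $\Lambda^2V\oplus\mathbb C$ of $\Sm(1)$ is invariant. Its top component $e\wedge V'$ is therefore a vacuum space. Multiplying the two $\Sm$ matrices gives
\begin{equation}
T_{ee}=1-\frac1{u-v-\hf},\qquad T'=\Sm'(u-v-\hf).\label{eq:pair}
\end{equation}
In both examples the blocks of $\hat T$ follow by changing the sign of the rapidity.

\subsection{Magnons as additional sites}

Let $\Omega$ be the split Casimir of $so(2N)$, normalized to $P-P^t$ on $V\otimes V$. On the tensor product of $V$ with the harmonic polynomials of degree $s$, the operator
\[ u(u-\kappa)-(u-\kappa)\Omega+\hf\Omega^2-\hf\kappa(s-1)-\tfrac14(s^2+1) \]
solves the RTT relation and is unitary up to a scalar \cite{Res,Fra}. Realize the generators as conformal vector fields of weight $s$ on polynomials in $z\in V'$. Both identities are polynomial in $s$, so they hold on this whole space at $s=0$. There we normalize the operator to
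\begin{equation}
\mathbf L(u)=1+\frac{\hf\Omega^2-(u-\kappa)\Omega}{(u-\hf)(u-\kappa+\hf)}.
\end{equation}

Let $\mathcal X$ be the submodule generated by the linear functions $z_{\mathbf a}$, $\mathbf a\in V'$. The constants form a submodule on which $\mathbf L=1$. A site carrying the quotient $\mathcal X/\mathbb C$ with rapidity $v$ will be called a \emph{magnon}. Its charge sectors are finite dimensional. It is generated by lowering operators from its top component $\{z_{\mathbf a}\}\cong V'$, which has $J=-1$.

On the top component $\Omega_{ee}=-1$, and the $V'$ block of $\Omega^2$ is $\Omega'^2-\Omega'-1$. Hence
\begin{equation}
T_{ee}=\frac{u-v+\hf}{u-v-\hf},\qquad T'=\Sm'(u-v-\hf).
\end{equation}
Consider particles together with magnons $v_1,\dots,v_m$, and let $Q(u)=\prod_i(u^2-v_i^2)$. By \eqref{eq:vac} the eigenvalues of this chain at depth zero are
\begin{equation}
\lambda[\varphi,Q,\lambda']=F(u)+F(\hat u)+B(u)\lambda'(u-\hf),\qquad
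F(u)=A(u)C(u)\frac{\varphi(u-1)\,Q(u+\hf)}{\varphi(u)\,Q(u-\hf)},\label{eq:nest}
\end{equation}
where $\lambda'$ runs over the eigenvalues of the $O(2N-2)$ chain with rapidities $v_i$.

We also need the matrix element of $\mathbf L(w)$ from $z_{\mathbf a}$ to the constant $1$. That of $\Omega$ is proportional to $\mathbf a\bar e^t-\bar e\mathbf a^t$. For $\Omega^2$ the two terms acquire the factors $-1$ and $1-2\kappa$. So the element of $\mathbf L(w)$ is proportional to
\begin{equation}
Y_{\mathbf a}=\frac{\mathbf a\,\bar e^t}{w-\hf}-\frac{\bar e\,\mathbf a^t}{w-\kappa+\hf}.
\end{equation}

\subsection{Every eigenvalue has the nested form}

\begin{prop}\label{p1}
For arbitrary $\theta_j$, every eigenvalue of $\D$ at depth $m$ has the form \eqref{eq:nest} with $\deg Q\le2m$. Every eigenvalue occurs at some depth $m\le n$.
\end{prop}

\begin{proof}
The second statement follows from the symmetry $e\leftrightarrow\bar e$. For the first we prove the following claim by induction on $m$, for all chains $\mathcal H$ made of particles and magnons: an eigenvalue at depth $m$ is an eigenvalue at depth zero after at most $m$ further magnons are added.

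It suffices to treat generic rapidities. Indeed, in a limit the added rapidities converge on the Riemann sphere along a subsequence, and those tending to infinity decouple.

Let $m\ge1$. Add a site $\mathcal X$ with rapidity $v$ next to $\Rm^+$, and keep the total charge fixed. With respect to the submodule $1\otimes\mathcal H$ the DTM is
\[ \begin{pmatrix}\D(u)&\mathcal B(u,v)\\0&\D_1(u,v)\end{pmatrix}, \]
where $\D_1$ is the DTM with one more magnon, at depth $m-1$.

We first show that the images of the $\mathcal B(u,v)$ span the depth $m$ sector. Scale $u$ and all rapidities $\theta_j$ of $\mathcal H$ to infinity together, with $w=u-v$ fixed. On $z_{\mathbf a}\otimes\mathcal H$ the leading term of $\mathcal B/u^2$ is a sum of simple poles at $u=\pm\theta_j$. The residue at $\theta_j$ is proportional to $\tr_0(gY_{\mathbf a}\Omega_{0j})$. This is the generator $\mathbf a'\wedge\bar e$ acting on the $j$-th site, with
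\[ \mathbf a'=\frac{g\mathbf a}{w-\hf}+\frac{\epsilon_+\epsilon_-\mathbf a}{w-\kappa+\hf}. \]
Since $\kappa\neq1$, the map $\mathbf a\mapsto\mathbf a'$ is invertible for generic $w$. We thus obtain all lowering generators of all sites, and their images span the sector. Spanning is an open condition, so it holds for generic rapidities.

Now let $\langle\Psi|$ be a left eigenvector with eigenvalue $\lambda$. Suppose that $\lambda$ is not an eigenvalue of $\D_1(\cdot,v)$ for any $v\in\mathbb C\cup\{\infty\}$. The covector
\[ \langle\Psi|\,\mathcal B(u,v)\,\bigl(\lambda(u)-\D_1(u,v)\bigr)^{-1} \]
is independent of $u$, because the DTMs commute. Near any given $v$ some choice of $u$ makes it holomorphic, and it vanishes at $v=\infty$. By Liouville's theorem it is zero. Then $\langle\Psi|\mathcal B=0$, so $\langle\Psi|=0$, a contradiction.

Thus $\lambda$ is an eigenvalue of $\D_1(\cdot,v)$ for some $v$. If $v=\infty$, it is an eigenvalue of $\mathcal H$ at a smaller depth. In either case the induction hypothesis applies.
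\end{proof}

\subsection{Every regular solution is an eigenvalue}

Let $Q$ be regular, and let $H'_i$ belong to $\lambda'$ through \eqref{eq:res}. The poles of $F$ and $\lambda'$ at $u=v_i+\hf$ cancel when
\begin{equation}
(v_i-\hf)\,C(v_i+\hf)\,Q(v_i+1)\,\varphi(v_i-\hf)+(v_i+\hf)\,H_i'\,Q(v_i-1)\,\varphi(v_i+\hf)=0.\label{eq:BAE}
\end{equation}

\begin{prop}\label{p2}
If $Q$ is regular and \eqref{eq:BAE} holds for $i=1,\dots,m$, then $\lambda[\varphi,Q,\lambda']$ is an eigenvalue of $\D$.
\end{prop}

\begin{proof}
Take $n'\geq\max(n,5m+1)$. Since the points $(v_i\pm\hf)^2$ are distinct, \eqref{eq:BAE} are $m$ independent linear conditions on even polynomials of degree at most $2n'$. Their solution space depends continuously on $(v,\lambda')$, and a drop of the degree means that sites decouple. So we may assume that $\deg\varphi=2n'$, and that $v$ lies in a small ball over which the distinct eigenvalues $\lambda'$ form disjoint holomorphic branches.

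For our branch, the pairs $(v,\varphi)$ solving \eqref{eq:BAE} with $\varphi$ monic form a connected complex manifold $\mathcal M$ of dimension $n'$. The pairs for which the claim holds form an analytic subset. It suffices to show that this subset projects onto an open set of monic polynomials $\varphi$, because then it has dimension $n'$ and equals $\mathcal M$.

Let $\varphi_0=Q(u+\hf)Q(u-\hf)\varphi_1(u)$ with generic $\varphi_1$. By \eqref{eq:vac} and \eqref{eq:pair}, $\lambda_0=\lambda[\varphi_0,Q,\lambda']$ is an eigenvalue at depth $m$. By continuity and Proposition~\ref{p1}, every nearby $\varphi$ has an eigenvalue $\lambda[\varphi,Q_\varphi,\lambda'_\varphi]$, with $\deg Q_\varphi\le2m$, which tends to $\lambda_0$ as $\varphi\to\varphi_0$.

Let $(Q_*,\lambda'_*)$ be a limit point of these data, with the roots at infinity omitted. At least $2m+1$ pairs $\pm\theta$ of roots of $\varphi_1$ differ from no root of $Q_*$ by an element of $\hf+\mathbb Z$. Comparing residues there gives
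\[ Q_*(\theta+\hf)Q(\theta-\hf)=Q_*(\theta-\hf)Q(\theta+\hf). \]
Both sides have degree at most $4m$, so this holds identically. Hence $Q_*=Q$ and $\lambda'_*=\lambda'$. For $\varphi$ near $\varphi_0$ the data $(Q_\varphi,\lambda'_\varphi)$ therefore lie on our branch.

Finally, $\varphi(u)\D(u)$ has poles only at zeros of $\varphi(u-\kappa)$, and $\varphi_0(v_i+\hf-\kappa)\ne0$ since $\kappa\ge2$. So these data satisfy \eqref{eq:BAE} and define points of $\mathcal M$.
\end{proof}

\section{Diagonalization of the core}

In this section $N\ge2$, $n$, $g$ and $\varphi$ refer to the core, and $\varphi$ is regular. Replacing $G$ by $-G$ only changes the sign of $\Rm$, so we may take $d_+=d_-=d\in\{0,\hf\}$.

\subsection{The equations}

The angles enter through the characters $w_a$ of $g$ on $W_a=\Lambda^aV\oplus\Lambda^{a-2}V\oplus\cdots$, and through
\[ \sigma^2=4^{-N}\det(1+g),\qquad \bar\sigma^2=(-4)^{-N}\det(1-g). \]
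We use the abbreviations
\begin{gather*}
n_a=\frac{N-a}2,\qquad p_c(z)=\prod_{l=1}^c\Bigl(z+l-\frac{c+1}2\Bigr),\qquad
\gamma_a=(-1)^a(\kappa-a)\binom{2\kappa}{a},\\
f(u)=\prod_{l=1}^{\kappa}(l^2-4u^2),\qquad
r_a(\theta)=(\theta^2-d^2)\,\frac{(2\theta+N-1-a)(2\theta+2N-1-a)}{(2\theta+N-a)(2\theta-a)}.
\end{gather*}

Given non-zero numbers $h_1,\dots,h_n$, put $h_{\pm\theta_j}=h_j^{\pm1}$ and $\tau_0(u)=\varphi(u-n_0)\varphi(u+n_0)$. For $a=1,\dots,\kappa$ define the even polynomial $\tau_a(u)=(-1)^aw_au^{4n+2a}+\dots$ by Lagrange interpolation from
\begin{align}
\tau_a(\theta+n_a)&=r_a(\theta)\,h_\theta\,\tau_{a-1}(\theta+n_a-\hf),&&\theta=\pm\theta_1,\dots,\pm\theta_n,\label{eq:site}\\
\tau_a\Bigl(\frac{\kappa-b}2\Bigr)&=\frac{\gamma_a}{\gamma_b}\,p_{a-b}(d)^2\,\tau_b\Bigl(\frac{\kappa-a}2\Bigr),&&b=0,\dots,a-1.\label{eq:spec}
\end{align}
Let $U=\sigma u^{2n}+\dots$ be an even polynomial, and let $\bar U=\bar\sigma u^{2n}+\dots$ have parity $(-1)^{2d}$. (For $d=\hf$ one has $\bar\sigma=0$.) Each has $n$ free coefficients. The \emph{core equations} for these $3n$ unknowns are
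\begin{gather}
U(\theta_j+\hf)=-h_jU(\theta_j-\hf),\qquad \bar U(\theta_j+\hf)=h_j\bar U(\theta_j-\hf),\label{eq:c1}\\
f(\theta_j)\bigl[U(\theta_j+\hf)^2-\bar U(\theta_j+\hf)^2\bigr]=(\theta_j^2-d^2)\,h_j\,\tau_{\kappa-1}(\theta_j).\label{eq:c2}
\end{gather}
They imply the same equations with $(\theta_j,h_j)\to(-\theta_j,h_j^{-1})$. Note that $r_\kappa(\theta)f(\theta)=(\theta^2-d^2)f(\theta+\hf)$, $\gamma_\kappa=0$ and $w_\kappa=4^\kappa(\sigma^2-\bar\sigma^2)$. So, given \eqref{eq:c1}, the equations \eqref{eq:c2} are equivalent to the identity
\begin{equation}
\tau_\kappa=f\cdot(U^2-\bar U^2).\label{eq:close}
\end{equation}

\begin{prop}\label{p3}
For all angles and all regular $\varphi$ the core equations have $(2N)^n$ solutions, counted with multiplicity. They give exactly the eigenvalues, with their algebraic multiplicities, through
\begin{equation}
\lambda(u)=\frac{\tau_1(u-\kappa/2)}{\varphi(u)\varphi(u-\kappa)},\qquad
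H_j=\frac{(\theta_j^2-d^2)\Delta_j}{h_j},\qquad
\Delta_j=\prod_{i\ne j}\frac{(\theta_j+1)^2-\theta_i^2}{(\theta_j-1)^2-\theta_i^2}.\label{eq:ev}
\end{equation}
\end{prop}

As an example take $N=2$, $n=1$, $d=0$. Eliminating $U$ and $\bar U$ gives
\[ \frac{4h\sigma^2}{(1+h)^2}-\frac{4h\bar\sigma^2}{(1-h)^2}=1, \]
which is $\det(h-g)=0$, in agreement with $\Hm_1=\theta_1^2g$. The rest of this section proves the proposition.

\subsection{The fused transfer matrices}

On the exterior algebra $\Lambda V$ let $\xi_i$ and $\partial_i$ be the creation and annihilation operators. Put
\[ \psi=\xi+\partial,\qquad \chi=\xi-\partial,\qquad \nu=\xi^t\partial-N=-\hf\psi^t\chi,\qquad \mu=d+\hf\xi^tG\partial=-\tfrac14\psi^tG\chi. \]
The spinor Lax operators
\[ \ell^\psi(x)=x-\hf+\hf\psi\psi^t,\qquad \ell^\chi(x)=x-\hf-\hf\chi\chi^t \]
are matrices in the space $V$ of one site, and satisfy the RTT relation \cite{SW,CDI}. Transposition in either $V$ or $\Lambda V$ sends $\ell(x)$ to $-\ell(-x)$, and
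\begin{equation}
\ell(x)\ell(-\kappa-x)=-(x-\hf)(x+\kappa+\hf).\label{eq:unit}
\end{equation}
The product $L(x,y)=\ell^\psi(x)\ell^\chi(y)$ has the entries
\begin{multline}
L_{ij}=\bigl(xy+\tfrac14+\tfrac\nu2\bigr)\delta_{ij}+\tfrac{x+y}2(\xi_i\partial_j-\xi_j\partial_i)-\tfrac\nu2(\xi_i\partial_j+\xi_j\partial_i)\\
+\hf\xi_i\xi_j(y-x+1+\nu)+\hf\partial_i\partial_j(y-x+1-\nu).\label{eq:L}
\end{multline}
It preserves $W_a$ when $y-x=\kappa-a$. Moreover
\begin{equation}
L(x,y)\,\pi(\nu)=\pi(\nu)L(y,x)\quad\text{if}\quad(\nu+1+x-y)\,\pi(\nu+2)=(\nu+1+y-x)\,\pi(\nu).\label{eq:swap}
\end{equation}
For $y-x=c\in\mathbb N$ one may take $\pi=p_c(\nu/2)$. Conjugation by $i^\nu$ exchanges $\ell^\psi$ and $\ell^\chi$.

Let $x=u-(\kappa-a)/2$ and $y=u+(\kappa-a)/2$. On the $j$-th site let $L_j=L(x-\theta_j,y-\theta_j)$ and $\hat L_j=\ell^\chi(x+\theta_j)\ell^\psi(y+\theta_j)$. Define
\begin{gather}
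\T_a(u)=\tr_{W_a}\bigl[\Rm^+_a(\tfrac\kappa2-u)\,L_n\cdots L_1\,\Rm^-_a(\tfrac\kappa2+u)\,\hat L_1\cdots\hat L_n\bigr],\\
\Rm_a(w)=\frac{\Gamma(\mu+\hf+w)\,\Gamma(d+\frac{a+1}2-w)}{\Gamma(\mu+\hf-w)\,\Gamma(d-\frac{a-1}2+w)}.\label{eq:Ra}
\end{gather}
On $W_a$ the operator $\Rm_a(w)$ is a polynomial of degree $a$ in $w$. Its leading coefficient on $\Lambda^{a-2l}V$ is $(-1)^l$ times the natural action of $G$. Thus $\T_a=(-1)^aw_au^{4n+2a}+\cdots$. From \eqref{eq:L} one reads off
\[ \T_0=\tau_0,\qquad \T_1(u-\kappa/2)=\varphi(u)\varphi(u-\kappa)\D(u). \]

Let $\omega,\bar\omega\in\Lambda V$ be the unit volume forms of the Neumann and Dirichlet subspaces. Define
\begin{equation}
\mathbf U(x)=(-1)^n\langle\omega_+|L_n(x-\theta_n,-x-\theta_n)\cdots L_1(x-\theta_1,-x-\theta_1)|\omega_-\rangle .
\end{equation}
Define $\bar{\mathbf U}$ in the same way with $\bar\omega_+$ in place of $\omega_+$, up to a constant phase. Finally let $\mathbf h_j=(\theta_j^2-d^2)\Delta_j\Hm_j^{-1}$.

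Appendices A and B show that $\T_a(u)$ and $\T_a(-u)$ both obey \eqref{eq:site} and \eqref{eq:spec} as operator identities. By induction and interpolation, $\T_a$ is then $\tau_a$ evaluated on the commuting operators $\mathbf h_j$. Appendix C shows that $\mathbf U$ and $\bar{\mathbf U}$ have the required parities and leading terms, obey \eqref{eq:c1} and \eqref{eq:close}, and form a commuting family with the $\mathbf h_j$. So every joint eigenvalue solves the core equations.

\subsection{No solution escapes to infinity}

Consider a sequence of solutions whose parameters converge to a regular point. Let $\Theta$ be the largest of the numbers $|h_\theta|$ and $|c|^{2/\kappa}$, where $c$ runs over the coefficients of $U$ and $\bar U$. Suppose that $\Theta\to\infty$.

Along a subsequence $h_\theta/\Theta$, $\tau_a/\Theta^a$, $U/\Theta^{\kappa/2}$ and $\bar U/\Theta^{\kappa/2}$ converge. We denote the limits by the same letters. Not all of $h_\theta,U,\bar U$ vanish, and $h_\theta h_{-\theta}=0$. The limits satisfy \eqref{eq:site} and \eqref{eq:close}. They have $\deg U,\deg\bar U<2n$. For $a\ge1$, $\tau_a$ has degree less than $4n+2a$ and vanishes at the nodes of \eqref{eq:spec}.

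Eliminating $h_j$ from \eqref{eq:c1} before the limit shows that $P_\pm=U\pm\bar U$ obey
\begin{equation}
P_+(\theta+\hf)P_+(\theta-\hf)=P_-(\theta+\hf)P_-(\theta-\hf),\qquad\theta=\pm\theta_j.\label{eq:bil}
\end{equation}
By \eqref{eq:close} and \eqref{eq:site} the product of the two sides is proportional to $h_\theta h_{-\theta}=0$. So each $P_\pm$ has $2n$ distinct zeros and vanishes. Hence $U=\bar U=\tau_\kappa=0$.

Suppose $\tau_a=0$ with $a\geq2$. Then $\tau_{a-1}$ vanishes at $\theta+n_a-\hf$ if $h_\theta\ne0$, at $\theta+n_a+\hf$ if $h_\theta=0$, and at the $a-1$ nodes of \eqref{eq:spec}. These $2n+a-1$ points have distinct squares, so $\tau_{a-1}=0$. We arrive at $\tau_1=0$. Since $\tau_0(\theta+n_1-\hf)\neq0$, all $h_\theta$ vanish, a contradiction.

The solution set is therefore locally uniformly bounded, and hence finite. There are as many equations as unknowns. So the solutions, counted with multiplicity, move continuously with the parameters, and their number is constant.

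\subsection{Counting the solutions}\label{sec:count}

Take generic angles and scale all $\theta_j$ to infinity along a generic ray. Write
\begin{align*}
\frac{U}{\varphi}&=\sigma+\sum_js_j\Bigl(\frac1{u-\theta_j}-\frac1{u+\theta_j}\Bigr),\qquad
\frac{\bar U}{\varphi}=\bar\sigma+\sum_j\bar s_j\Bigl(\frac1{u-\theta_j}-\frac{(-1)^{2d}}{u+\theta_j}\Bigr),\\
\frac{\tau_a}{\varphi(u-n_a)\varphi(u+n_a)}&=t_a(u)+\prod_{b<a}\Bigl(\frac{(\kappa-b)^2}4-u^2\Bigr)\Bigl[w_a+\sum_\theta\frac{2(\theta+n_a)\,y_{a,\theta}}{u^2-(\theta+n_a)^2}\Bigr],
\end{align*}
with $\deg t_a<2a$. By induction from \eqref{eq:site} and \eqref{eq:spec}, the $y_{a,\theta}$ and the coefficients of $t_a$ are polynomials of degree at most $a$ in the $h_\theta$, whose coefficients have finite limits. In the limit $y_{a,\theta}=y_a(h_\theta)$, where
\[ y_0=0,\qquad y_a(h)=h\Bigl[w_{a-1}-y_{a-1}(h)-\frac{y_{a-1}(h^{-1})}{2n_a}\Bigr]. \]
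Thus $y_\kappa$ contains the powers $h^{2-\kappa},\dots,h^\kappa$, the last with coefficient $\pm1$. The core equations decouple into $n$ copies of
\begin{equation}
\begin{gathered}
\sigma+2s=h(\sigma-2s),\qquad\bar\sigma+2\bar s=-h(\bar\sigma-2\bar s),\\
4^{\kappa-1}\bigl[(\sigma+2s)^2-(\bar\sigma+2\bar s)^2\bigr]=y_\kappa(h).
\end{gathered}\label{eq:one}
\end{equation}

The variables $h_\theta,s_j,\bar s_j$ stay bounded in this limit too. Otherwise we rescale them as before. Then \eqref{eq:bil} gives $s_j\bar s_j=0$, while \eqref{eq:c2} gives $4^\kappa(s_j^2-\bar s_j^2)=\pm h_\theta^\kappa$ for both $\theta=\pm\theta_j$. Together with $h_\theta h_{-\theta}=0$ this makes all the rescaled variables vanish.

For $d=0$, eliminating $s$ and $\bar s$ from \eqref{eq:one} leaves an equation of degree $2\kappa+2=2N$ for $h$. For $d=\hf$ we have $\bar s(h-1)=0$. The branch $\bar s=0$ has at most $2\kappa$ solutions, and the branch $h=1$ has two. So the core equations have at most $(2N)^n$ solutions, counted with multiplicity.

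In the same limit $\mathbf h_j$ tends to $g^{-1}$ acting on the $j$-th site. For $d=0$ this matrix has $2N$ distinct eigenvalues. For $d=\hf$ only the eigenvalue $1$ is double, and its eigenspace is the common Dirichlet plane. The operator $\bar s_j$ tends to a non-zero multiple of the antisymmetric matrix $\langle\bar\omega_+|\xi\xi^t|\omega_-\rangle$ on the $j$-th site. Its entry in that plane is, up to sign, the product of the sines of the angles, so it lifts the degeneracy.

For generic parameters there are thus $(2N)^n$ distinct joint eigenvalues, and they exhaust the solutions. The solutions and the eigenvalues both depend continuously on the parameters. Hence they agree, with multiplicities, for all angles and all regular $\varphi$. This proves Proposition~\ref{p3}.

\section{The Bethe Ansatz equations}

We return to the original chain and remove $M=N-\max(k,2)$ planes as in sect.~\ref{sec:pos}. Let $A_l,B_l,C_l$ be the functions $A,B,C$ of the $O(2N-2l)$ chain, and let $Q_0=\varphi$. The eigenvalue $\lambda=\lambda_0$ is given recursively, for $l=0,\dots,M-1$, by
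\begin{equation}
\begin{gathered}
\lambda_l(u)=F_l(u)+F_l(\kappa-l-u)+B_l(u)\lambda_{l+1}(u-\hf),\\
F_l(u)=A_l(u)C_l(u)\frac{Q_l(u-1)\,Q_{l+1}(u+\hf)}{Q_l(u)\,Q_{l+1}(u-\hf)}.
\end{gathered}\label{eq:final}
\end{equation}
Let $d=|d_\pm|$ in the core. Put $\eta=-1$ if the core has $d_+=-d_-\neq0$, and $\eta=1$ otherwise. For regular $Q_M$, the function $\eta\lambda_M$ is given by \eqref{eq:ev} with $\varphi=Q_M$ and $g=\eta G_-G_+$ restricted to the core.

\subsection{The magnonic equations}

Call the even polynomials $Q_0,\dots,Q_M$ \emph{regular} if each is regular and no roots of neighbouring levels differ by an element of $\hf+\mathbb Z$. Then \eqref{eq:res} and \eqref{eq:final} give, at a root $v$ of $Q_l$ with $l<M$,
\[ H^{(l)}=C_l(v)\,\frac{Q_{l+1}(v+\hf)}{Q_{l+1}(v-\hf)}. \]
For $1\le l<M$, equation \eqref{eq:BAE} at such a root becomes
\begin{equation}
\frac{Q_l(v+1)}{Q_l(v-1)}\,\frac{Q_{l-1}(v-\hf)}{Q_{l-1}(v+\hf)}\,\frac{Q_{l+1}(v-\hf)}{Q_{l+1}(v+\hf)}
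=-\frac{v+\hf}{v-\hf}\,\frac{C_l(v)}{C_{l-1}(v+\hf)}.\label{eq:mag}
\end{equation}
These equations have the form found in \cite{GP}, the magnon rapidity there being $iv$. A boundary contributes to the last factor only where its sign $\epsilon$ changes from one plane to the next.

At the roots $v_j$ of $Q_M$, for $M\geq1$, we insert \eqref{eq:ev} into \eqref{eq:BAE}. The self-interaction of these roots cancels, leaving
\begin{equation}
h_j=\frac{\eta\,(v_j^2-d^2)}{C_{M-1}(v_j+\hf)}\;\frac{Q_{M-1}(v_j+\hf)}{Q_{M-1}(v_j-\hf)}.\label{eq:last}
\end{equation}
For $k\ge2$ the first fraction is just the sign $\epsilon_+\epsilon_-$ of the last plane removed. Applying Propositions \ref{p1}--\ref{p3} level by level gives the main result.

\begin{thm}
Let $N\ge2$, let $0<K_\pm<2N$ with $K_+-K_-$ even, and let the relative position of the boundaries be arbitrary.
\begin{enumerate}
\item For arbitrary rapidities, every eigenvalue of $\D$ has the form \eqref{eq:final}, where $2n\ge\deg Q_1\ge\dots\ge\deg Q_M$ and $\lambda_M$ is an eigenvalue of the core with $\varphi=Q_M$. If the $Q_l$ are regular, then \eqref{eq:mag}, \eqref{eq:last} and the core equations \eqref{eq:c1}, \eqref{eq:c2} hold.
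\item Every solution of these equations with regular $Q_l$ gives an eigenvalue of $\D$.
\item If $K_+=K_-=N$ or $N=2$, then for all regular rapidities the solutions of the core equations and the eigenvalues correspond to each other with multiplicities.
\end{enumerate}
\end{thm}

\subsection{The boundary Bethe Yang equations}

Let $S_0$ and $R_2^\pm$ be the bulk and boundary scalar factors of \cite{GP}. The full amplitudes are $-S_0\Sc$ and $R_2^\pm\Rm^\pm(u)/(d_\pm-u)$. On an interval of length $L$ the rapidities $\vartheta_j=i\theta_j$ are therefore quantized by
\begin{equation}
e^{2ip(\vartheta_j)L}\,\frac{R_2^+(\vartheta_j)R_2^-(\vartheta_j)\,H_j}{(d_+-\theta_j)(d_--\theta_j)}\prod_{l\ne j}S_0(\vartheta_j-\vartheta_l)S_0(\vartheta_j+\vartheta_l)=1.
\end{equation}
Here $H_j=C_0(\theta_j)Q_1(\theta_j+\hf)/Q_1(\theta_j-\hf)$ if $M\ge1$, and $H_j=\eta(\theta_j^2-d^2)\Delta_j/h_j$ if $M=0$.

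\section{Conclusions}

We have extended the Bethe Ansatz solution of the boundary $O(2N)$ sigma model from parallel boundaries with even $K_\pm$ to boundaries at arbitrary angles with $K_\pm$ of equal parity. The angles appear only in the core equations, through characters of $G_-G_+$.

Some questions remain open. For odd $K_+-K_-$, Propositions \ref{p1} and \ref{p2} still hold, but we have not derived the relation replacing \eqref{eq:close}. For $M\geq1$ we have not shown that the roots of every eigenvalue are regular, nor have we determined the multiplicities. We have also not constructed the eigenvectors.

\appendix

\section{Derivation of eq.~(\ref{eq:site})}

For $a\ge0$ let $\rho_a$ be the operator equal to $\binom{a-N}{l}$ on $\Lambda^{a-2l}V$ and zero outside $W_a$. For $a\le\kappa$ it is invertible on $W_a$. By \eqref{eq:swap}, $\hat L_j\rho_a=\rho_aL(y+\theta_j,x+\theta_j)$. Hence
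\begin{equation}
\T_a=\tr\bigl[\bar E_a\,\cL_n\cdots\cL_1(E_a)\bigr],\qquad E_a=\rho_a\Rm_a^-(\tfrac\kappa2+u),\qquad \bar E_a=\rho_a^{-1}\Rm_a^+(\tfrac\kappa2-u),\label{eq:mpo}
\end{equation}
where
\begin{equation}
\cL_j(O)=L(z_1-\theta_j,z_2-\theta_j)\;O\;L(\theta_j-z_3,\theta_j-z_4)\label{eq:cL}
\end{equation}
is taken at $z=(x,y,-y,-x)$. By \eqref{eq:L}, $\cL_j$ preserves the space $\mathrm{End}\,W_a$ of operators on $W_a$ extended by zero.

Put $\theta=\theta_n$, $q=\kappa-a$, $x=\theta+\hf$ and $y=x+q$. A prime now refers to $\T_{a-1}$ at the point $(x-1,y)$. With $\beta=q\psi+\nu\chi$ one has
\[ L_{ij}(\hf,q+\hf)=\hf\psi_i\beta_j,\qquad L_{ij}(-\hf,q+\hf)=-\hf\beta_j\psi_i,\qquad \beta\rho_a=2(q+1)\rho_{a-1}\psi. \]
Since $\psi\pm G\chi$ shifts $\mu$ by $\pm\hf$, eq.~\eqref{eq:Ra} gives
\begin{align*}
\psi^t\Rm_a(w)&=\Rm_{a-1}(w-\hf)(\mu\psi-wG\chi)^t=\hf\Rm_{a-1}(w-\hf)\,\chi^tG\,\ell^\psi(\hf-2w),\\
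\bigl[d^2-(w-\tfrac{a-1}2)^2\bigr]\Rm_{a-1}(w+\hf)\psi&=(\mu\psi+wG\chi)\Rm_a(w)=-\hf\ell^\psi(-\hf-2w)\,G\chi\,\Rm_a(w).
\end{align*}
We use the first line with $2w=\kappa+x+y$ and the second with $2w=\kappa-x-y$. In both cases the factor $\ell^\psi$ cancels against the $\ell^\psi$ of the second row by \eqref{eq:unit}, in the second case after using the cyclicity of the trace. The remaining $\ell^\chi$ is removed by
\[ \chi^tG\,\ell^\chi(\hf+2\theta)=-2\chi^t\Rm(-\theta),\qquad \ell^\chi(\hf-2\theta)\,G\chi=-2\Rm(\theta)\chi. \]
For $O\in\mathrm{End}\,W_{a-1}$ the results are
\begin{align}
\cL_n(E_a)&=(q+1)(2\theta+q)(2\theta+q+N)\;\psi E'_{a-1}\chi^t\,\Rm^-(-\theta),\label{eq:right}\\
\tr\bigl[\bar E'_{a-1}\cL'_n(O)\bigr]&=\frac{(q+1)(2\theta+q+1)(2\theta-a)}{d^2-\theta^2}\,\tr\bigl[\bar E_a\psi O\chi^t\bigr]\,\Rm^+(\theta).\label{eq:left}
\end{align}
Here $\psi$ is a column and $\chi^t$ a row in the space of the $n$-th site. They pass through another site by the following consequences of the Clifford relations:
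\begin{equation}
\begin{aligned}
\ell^\psi_j(z+\hf)\,\psi&=\tfrac{z+1}{z-1}\,\Sc_{nj}(z)^{-1}\,\psi\,\ell^\psi_j(z-\hf),\\
\chi^t\ell^\chi_j(z+\hf)&=\tfrac{z+1}{z-1}\,\ell^\chi_j(z-\hf)\,\chi^t\,\Sc_{nj}(z)^{-1}.
\end{aligned}\label{eq:pass}
\end{equation}

In $\mathbf X_-^{-1}\T_a\mathbf X_-$ the $n$-th site stands next to $E_a$. Apply \eqref{eq:right}, and then \eqref{eq:pass} with $z=\theta\mp\theta_j$. Apart from the scalar in \eqref{eq:right} this gives
\[ \Delta_n\,\mathbf X_-^{-1}\,\tr\bigl[\bar E_a\,\psi\,\cL'_{n-1}\cdots\cL'_1(E'_{a-1})\,\chi^t\bigr]\,\mathbf X_+^{-1}\,\Rm^-(-\theta). \]
By \eqref{eq:left} and \eqref{eq:H} we obtain $\T_a=r_a(\theta)\,\T'_{a-1}\mathbf h_n$, which is \eqref{eq:site} at $\theta_n$. Permuting the sites gives it at every $\theta_j$.

Two symmetries supply the remaining relations. Transposing in all spaces and using \eqref{eq:swap} shows that $\T_a^t$ equals $\T_a$ with all $\theta_j\to-\theta_j$. Under this operation $\mathbf h_j$ becomes $\mathbf h_j^{-1}$, which gives \eqref{eq:site} at $-\theta_j$. Transposing only the sites and using the cyclicity of the trace shows that $\T_a(-u)^t$ is the operator $\T_a(u)$ of the mirror chain, with the boundaries exchanged and the sites reversed. The operators \eqref{eq:H} of that chain are the $\Hm_j^t$. So $\T_a(-u)$ obeys the same relations as $\T_a(u)$.

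\section{Derivation of eq.~(\ref{eq:spec})}

Let $Z(O)=\sum_i\chi_iO\psi_i$ and $\Phi_c=(4/i)^cp_c(iZ/4)$. Left multiplication by $i\chi$ and right multiplication by $\psi$ are two commuting Clifford families. After inserting a chirality factor they form a pair like $(\psi,\chi)$, with $iZ/2$ in the role of $\nu$. Hence \eqref{eq:swap} gives
\begin{equation}
\cL(z_1,z_2,z_3,z_4)\,\Phi_c=\Phi_c\,\cL(z_1,z_3,z_2,z_4),\qquad c=z_3-z_2.\label{eq:Phi}
\end{equation}

Let $m_\pm$ be the numbers of occupied Neumann and Dirichlet modes, and $m=m_++m_-$. On functions $O(m_+,m_-)$,
\[ ZO=\sum_\pm\bigl[m_\pm\,O|_{m_\pm-1}-(N\mp2d-m_\pm)\,O|_{m_\pm+1}\bigr]. \]
On such functions the adjoint of $Z$ with respect to the trace acts as $-Z$. One has $e^{sZ}\rho_0=\sin^ms\,\cos^{2N-m}s$. The generating function of the central factorials is $\sum_bt^b\Phi_b/b!=e^{sZ}/\cos2s$, where $t=\hf\sin2s$. Extracting the coefficient of $t^b$ gives
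\begin{equation}
\Phi_b\,\rho_0=b!\,\rho_b.\label{eq:rho}
\end{equation}

The operators $X_1=iZ/2$ and $X_2=2\mu$ act on these functions as two standard generators of $so(3)$. They satisfy the spinor Yang-Baxter equation (cf.\ \cite{SW,CDI})
\[ p_c(\tfrac{X_1}2)\,p_{b+c}(\tfrac{X_2}2)\,p_b(\tfrac{X_1}2)=p_b(\tfrac{X_2}2)\,p_{b+c}(\tfrac{X_1}2)\,p_c(\tfrac{X_2}2). \]
To see this, embed $so(3)$ in $sl(3)$ by $X_i=e_i+f_i$. On a vector of weight $b-1$ killed by $e_i$, the operator $2^bp_b(X_i/2)$ acts as $f_i^b$, because it annihilates the $b$ dimensional quotient. On the highest vector of the Verma module of weight $(b-1,c-1)$ the identity thus becomes Verma's identity $f_1^cf_2^{b+c}f_1^b=f_2^bf_1^{b+c}f_2^c$. This vector generates the module freely over $U(so(3))$, so the identity holds in general.

Apply it to $\rho_0$, on which $\mu=d$. With $a=b+c$ we get
\begin{equation}
\Phi_c\bigl[p_a(\mu)\rho_b\bigr]=\frac{a!}{b!}\,p_c(d)\,p_b(\mu)\,\rho_a.\label{eq:key}
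\end{equation}
For fixed $m_\pm$ both sides are polynomials in $N$ and $d$. So we may treat $N$ and $d$ as generic complex numbers and specialize at the end.

Now take $\T_a$ at $u=(b-\kappa)/2$ and $\T_b$ at $u=(a-\kappa)/2$. They have the same $x$, and $y=\mp c/2$, so \eqref{eq:Phi} relates their site operators. At these points $E_a=p_c(d)p_b(\mu)\rho_a$ and $E_b=p_a(\mu)\rho_b/p_c(d)$. Hence
\begin{equation}
E_a=\frac{b!}{a!}\,p_c(d)\,\Phi_cE_b.\label{eq:Ea}
\end{equation}

At the other end, $\bar E_a$ and $\bar E_b$ are the same multiple of $p_{2\kappa-b}(\mu)/\rho_a$ and $p_{2\kappa-a}(\mu)/\rho_b$, respectively. Use \eqref{eq:key} with $(a,b)\to(2\kappa-b,2\kappa-a)$, and shift $N\to N+\varepsilon$ keeping these integers fixed. For $a<\kappa$ one has on $W_a$
\[ \rho_{2\kappa-a}=-\frac{\varepsilon}{(\kappa-a)\rho_a}+O(\varepsilon^2), \]
while $\rho_\kappa=\rho_\kappa^{-1}$ at $\varepsilon=0$. The leading order in $\varepsilon$ gives
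\begin{equation}
\Phi_c\bar E_a=\frac{(2\kappa-b)!\,(\kappa-a)}{(2\kappa-a)!\,(\kappa-b)}\,p_c(d)\,\bar E_b\qquad\text{on }W_b.\label{eq:Eb}
\end{equation}
Insert \eqref{eq:Ea} into \eqref{eq:mpo}, move $\Phi_c$ through the chain by \eqref{eq:Phi}, and use \eqref{eq:Eb}. Taking the adjoint contributes $(-1)^c$. This is \eqref{eq:spec} for $\T_a(-u)$. The mirror symmetry of Appendix A gives it for $\T_a(u)$.

\section{The operators $\mathbf U$ and $\bar{\mathbf U}$}

\paragraph{Parity.} On $\omega$ and $\bar\omega$ one has $\nu=-2d$ and $\nu=2d$. Apply \eqref{eq:swap} with $\pi=p_c(\nu/2)$, for positive integers $c=-2x\equiv2d \pmod 2$. This shows that $\mathbf U$ is even and that $\bar{\mathbf U}$ has parity $(-1)^{2d}$. The coefficient of $x^{2n}$ in $\mathbf U$ is $\langle\omega_+|\omega_-\rangle$, the product of the cosines of the angles. Its square is $\sigma^2$.

\paragraph{Relations at the rapidities.} From \eqref{eq:L} one reads off
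\[ L(x-\theta,-x-\theta)\,\Rm(\theta)|\omega\rangle=\Rm(\theta)\,L(x+\theta,-x+\theta)|\omega\rangle. \]
The same holds on $\langle\omega|$ with the two $L$'s exchanged. Together with the RTT relation this shows that $\mathbf U$ commutes with the $\Hm_j$. Since $\psi|\omega\rangle=-G\chi|\omega\rangle$ and $\langle\omega|\psi=\langle\omega|G\chi$, we also have
\[ L(\hf,-\hf-2\theta)|\omega\rangle=-\psi\chi^t\Rm(-\theta)|\omega\rangle,\qquad
\langle\omega|L(-\hf,\hf-2\theta)=-\langle\omega|\psi\chi^t\Rm(\theta). \]
Move $\psi\chi^t$ through the chain as in Appendix A, with the second line of \eqref{eq:pass} transposed in $\Lambda V$. This gives $\mathbf U(\theta_j+\hf)=-\mathbf U(\theta_j-\hf)\mathbf h_j$. Passing from $\omega_+$ to $\bar\omega_+$ replaces $\Rm^+$ by $-\Rm^+$. So $\bar{\mathbf U}$ also commutes with the $\Hm_j$, and \eqref{eq:c1} follows.

\paragraph{The closing relation.} Let $c\equiv\kappa+K\pmod2$ be a large integer, where $K=N-2d$. Let $\mathcal F\subset\Lambda V$ be the subspace with odd $\nu$. Exchanging particles and holes in the Neumann modes turns \eqref{eq:rho} into
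\begin{equation}
\Phi_c\bigl(|\omega\rangle\langle\omega|\bigr)\propto i^\nu\,\Rm_\kappa\bigl(\tfrac{\kappa-c}2\bigr)\big|_{\mathcal F}.\label{eq:ph}
\end{equation}
The operator $\Phi_c$ vanishes on the eigenspaces $X_1\not\equiv c\pmod2$. On the others its values at $X_1+2$ and $X_1$ have the ratio $(X_1+1+c)/(X_1+1-c)$. Up to normalization both sides of \eqref{eq:ph} are therefore rational in $c$, and we may continue $c\to-c$.

The product of $\Phi_c$ and its continuation is proportional to the projector $\hf(1\pm e^{i\pi X_1})$, and $e^{i\pi X_1}$ exchanges occupied and empty modes. Hence
\[ \Phi_c\Bigl(i^\nu\,\Rm_\kappa\bigl(\tfrac{\kappa+c}2\bigr)\big|_{\mathcal F}\Bigr)\propto|\omega\rangle\langle\omega|\pm|\bar\omega\rangle\langle\bar\omega|, \]
with a sign independent of $c$. Take \eqref{eq:cL} at $z=(x,y,-x,-y)$ with $x+y=-c$. By \eqref{eq:Phi},
\begin{equation}
\tr_{\mathcal F}\Bigl[i^{-\nu}\Rm^+_\kappa\bigl(\tfrac{\kappa+c}2\bigr)\,\cL_n\cdots\cL_1\bigl(i^\nu\Rm^-_\kappa(\tfrac{\kappa-c}2)\bigr)\Bigr]\propto\mathbf U(x)\mathbf U(y)-\bar{\mathbf U}(x)\bar{\mathbf U}(y).\label{eq:prod}
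\end{equation}
We have fixed the phase of $\bar{\mathbf U}$ so that the sign is a minus. The proportionality factor is non-zero and depends neither on the sites nor on the angles.

At $x=y$ the space $\mathcal F$ splits into the invariant subspaces $W_\kappa=\{\nu\le-1\}$ and $\{\nu\ge1\}$. The automorphism $\xi\leftrightarrow\partial$ exchanges them, fixes $L$, and multiplies the two boundary operators by the same sign. So the left side of \eqref{eq:prod} is $2\T_\kappa(x)$.

For $n=0$, eq.~\eqref{eq:spec} gives $\T_\kappa=4^{-\kappa}w_\kappa f$. The case $G_+=G_-$ then fixes the factor in \eqref{eq:prod} to be $2f(x)$. This proves \eqref{eq:close} at infinitely many points, and hence identically. Its leading term shows that the coefficient of $x^{2n}$ in $\bar{\mathbf U}$ has the square $\bar\sigma^2$.

\paragraph{Commutativity.} By \eqref{eq:swap} the left side of \eqref{eq:prod} is symmetric in $x$ and $y$. Thus $[\mathbf U(x),\mathbf U(y)]=[\bar{\mathbf U}(x),\bar{\mathbf U}(y)]$ on infinitely many lines, and hence identically.

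For generic angles $g$ has no eigenvalue $-1$. Near the limit of sect.~\ref{sec:count}, the first equations in \eqref{eq:c1} then determine $\mathbf U$ as a function of the $\mathbf h_j$, as one sees from \eqref{eq:one}. So $\mathbf U(x)$ commutes with $\mathbf U(y)$ and $\bar{\mathbf U}(y)$, and consequently $[\bar{\mathbf U}(x),\bar{\mathbf U}(y)]=0$. By analyticity this holds for all parameters.

\end{document}
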